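# A short proof that solution sets in hyperbolic groups are EDT0L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciobanu and Elder proved that the solutions of a system of equations and inequations in a hyperbolic group, written as shortlex words, form an EDT0L language. They compute a grammar in NSPACE$(n^2\log n)$ for torsion-free groups and in NSPACE$(n^4\log n)$ in general. We give one short proof for both cases, by an elementary reduction to ordinary word equations of linear size. The bound improves to NSPACE$(n\log n)$ for every hyperbolic group.

## 1. Introduction

### The theorem

Fix a hyperbolic group $G$, with or without torsion, and a finite symmetric generating set $S$. Let $d$ be the word metric and $B_k$ the ball of radius $k$ about $1$. In a formula about $G$, a word over $S$ stands for the element it represents.

A word is a *$\lambda$-quasigeodesic* if each of its factors $v$ satisfies $|v|\le\lambda d(1,v)+\lambda$. A *quasigeodesic language* is a regular language over $S$ whose words are all $\lambda$-quasigeodesics for a single $\lambda$. The shortlex geodesics are an example.

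A *system* $\Phi$ in variables $X_1,\dots,X_r$ consists of equations $\phi=1$ and inequations $\phi\ne1$, where each $\phi$ is a word in $S$ and the $X_i^{\pm1}$. A variable $X$ may carry a *constraint*: a quasigeodesic language $L_X$ that must contain a word representing the value of $X$. The *size* $n$ of $\Phi$ is $r$ plus the total length of the words $\phi$. For $\mathcal T\subseteq S^*$ put

$$\mathrm{Sol}_{\mathcal T}(\Phi)=\{w_1\#\cdots\#w_r : w_i\in\mathcal T,\ (w_1,\dots,w_r)\text{ solves }\Phi\text{ in }G\}.$$

An *ET0L grammar* has an alphabet $\Gamma$, terminal letters $\Sigma\subseteq\Gamma$, a seed $c_0\in\Gamma$, and a finite control automaton whose edges are labelled by tables. A *table* is a finite set of rules $c\to u$ with $c\in\Gamma$ and $u\in\Gamma^*$, at least one for each $c$. Applying a table rewrites every letter of a word by one of its rules. The grammar generates the terminal words obtained from $c_0$ by applying the tables along an accepting path. It is *EDT0L* if every table has exactly one rule per letter, and so is an endomorphism of $\Gamma^*$.

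A grammar is *printed in* NSPACE$(s)$ if a nondeterministic machine with work space $O(s)$ has an accepting run and prints that grammar on every accepting run. The output then has length $2^{O(s)}$, and a later computation can read any symbol of it by rerunning the machine.

**Theorem 1.** *Fix a finite family $\mathcal L$ of quasigeodesic languages, and a quasigeodesic language $\mathcal T$ that represents every element of $G$. Given a system $\Phi$ of size $n$ with constraints from $\mathcal L$, one can do the following in* NSPACE$(n\log n)$.

1. *Print an ET0L grammar for $\mathrm{Sol}_{\mathcal T}(\Phi)$. The grammar is EDT0L if $\mathcal T$ represents each element exactly once, for instance if $\mathcal T$ is the shortlex language.*
2. *Decide whether $\Phi$ has no, finitely many, or infinitely many solutions.*

The "constant size effective qier constraints" of Ciobanu and Elder [CE] are quasigeodesic languages given by automata of bounded size. There are finitely many of these. So Theorem 1 contains both main theorems of [CE], including their versions for general $\mathcal T$. Taking $\mathcal L$ to be the constraints of a given $\Phi$ also recovers their theorem that solution sets are EDT0L under constraints of any size.

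### Previous work

Rips and Sela [RS] reduced equations in torsion-free hyperbolic groups to equations in free groups, using canonical representatives. Dahmani and Guirardel [DG] handled torsion and constraints. They pass to a subdivided Rips complex, then to a virtually free group, and then to twisted word equations.

Building on Jeż's recompression [J], Ciobanu, Diekert and Elder [CDE] obtained EDT0L descriptions in NSPACE$(n\log n)$ for free monoids and free groups. Diekert and Elder [DE] did so in NSPACE$(n^2\log n)$ for twisted equations and virtually free groups.

The proof in [CE] uses all of these results, together with the regularity of the set of all quasigeodesics and the Ehrenfeucht–Rozenberg copying lemma. To my knowledge it is the only proof so far, and its bounds are the best known; see also the survey [CL].

Two recent papers bear on its ingredients in special cases. Twisted equations have an elementary treatment when they are quadratic [DFNT]. Globally stable cylinders exist when $G$ is residually finite [PSZ], a hypothesis that can fail according to the preprint [O].

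### What is new

The result is improved to a single bound, $n\log n$. The simplification comes from three steps.

1. **Cylinders are superlevel sets of visual metrics** (§2). Their stability is then the triangle inequality. At a random level, the expected defect of each triangle is bounded. This gives word equations of linear size, where [CE] has quadratic size.
2. **Torsion is handled by sorting** (§4). This removes the Rips complex, the virtually free group and the twisted equations.
3. **One transducer handles inverses, constraints and normal forms** (§5). This removes the conversions between generating sets and the doubling and copying argument.

No result of [RS], [DG], [DE] or [CE] is assumed, but several ideas are borrowed. Cylinders, their slicing by a counting function, and the choice of a parameter to suit finitely many triangles come from [RS]. Exponentially stable substitutes for geodesics go back to Mineyev [M]. The bijections in §4 come from the usual proof that amalgams of finite groups are virtually free [S]. The sorting is Durbin's positional Burrows–Wheeler transform [D]. The transducer is a word-difference machine [E], and §7 uses classical methods for L systems (compare [ERS]).

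### What is quoted

We use four textbook facts: the Morse lemma and Dehn's algorithm [BH], the regularity of the shortlex language [E], and the closure of nondeterministic space under complement. The only other input concerns free monoids. Some input of this kind is unavoidable, since Theorem 1 includes free groups.

Let $A$ be a finite alphabet with an involution $a\mapsto\bar a$, possibly with fixed points, and put $\overline{a_1\cdots a_k}=\bar a_k\cdots\bar a_1$. Let $\mathcal F$ be a finite family of regular languages over $A$. A *word system* is a conjunction of constraints $Z\in F$, with $F\in\mathcal F$, and of equations between words in letters of $A$, variables $Z$ and barred variables $\bar Z$. It is solved in $A^*$.

**Theorem W** ([CDE, Theorem 2], case of a free monoid; also [DJK]). *Fix $A$ and $\mathcal F$. Given a word system of length $n$ and some of its variables $Z_1,\dots,Z_r$, one can print in* NSPACE$(n\log n)$ *an EDT0L grammar with $O(n)$ letters for the set of values of $Z_1\#\cdots\#Z_r$ over all solutions.*

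The bound on the number of letters is part of the construction in [CDE].

From now on, all constants depend only on $G,S,\mathcal L,\mathcal T$.

## 2. Cylinders

Write $(x|y)_v=\frac12\big(d(x,v)+d(y,v)-d(x,y)\big)$. Fix an integer $\delta\ge1$ for which Gromov's inequality holds in $G$. Its two equivalent forms are

$$(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta,\tag{1}$$

$$d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\ d(u,y)+d(v,x)\}+2\delta.\tag{2}$$

When $x$ is understood, write $\|v\|=d(x,v)$. Let $I(x,y)=\{v:(x|y)_v\le4\delta\}$. Its points are those with

$$\|y\|\le\|v\|+d(v,y)\le\|y\|+8\delta.\tag{3}$$

**Lemma 2.** *Fix a geodesic from $x$ to $y$. Each $v\in I(x,y)$ is within $10\delta$ of the vertex $u$ of the geodesic with $\|u\|=\min\{\|v\|,\|y\|\}$. Hence $\|\cdot\|$ takes each value at most $\nu:=|B_{10\delta}|$ times on $I(x,y)$, and*

$$d(v,v')\le\big|\,\|v\|-\|v'\|\,\big|+20\delta\qquad(v,v'\in I(x,y)).$$

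*Proof.* By (3), both sums in the maximum in (2) are at most $\|y\|+8\delta$. ∎

We use the visual metric based at $v$, but let the base point vary. Put $\alpha=2^{-1/(2\delta)}$ and $f_v(x,y)=\alpha^{(x|y)_v}$. Define

$$\rho_v(x,y)=\inf\Big\{\sum_{i=1}^k f_v(x_{i-1},x_i)\ :\ k\ge1,\ x_i\in G,\ x_0=x,\ x_k=y\Big\}.$$

Then $\rho_v$ is symmetric, satisfies the triangle inequality, and obeys the standard estimate [F]

$$\tfrac12f_v\le\rho_v\le f_v.\tag{4}$$

For the lower bound, note that (1) gives $f_v(x,z)\le\sqrt2\max\{f_v(x,y),f_v(y,z)\}$. We show by induction on $k$ that a sequence with sum $s$ has $f_v(x_0,x_k)\le2s$. Choose a link such that the links before it sum to at most $s/2$, and so do the links after it. This cuts the sequence into at most three parts. The endpoints of each part have $f_v\le s$, by induction for the outer parts. So $f_v(x_0,x_k)\le(\sqrt2)^2s$.

For $t\in[\frac14,\frac12]$ define the *cylinder*

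$$C_t(x,y)=\{v\in G:\rho_v(x,y)\ge t\}.$$

Clearly $C_t(y,x)=C_t(x,y)$ and $C_t(gx,gy)=gC_t(x,y)$. By (4), the cylinder contains the vertices of every geodesic from $x$ to $y$. It lies in $I(x,y)$, since $\alpha^{4\delta}=\frac14$.

Given a triangle $x,y,z\in G$, put $s_x=\lfloor(y|z)_x\rfloor$. The *defect* $\Delta_x$ is the least integer $\Delta\ge0$ such that $C_t(x,y)$ and $C_t(x,z)$ contain the same points $v$ with $\|v\|<s_x-\Delta$. Define $s_y,\Delta_y,s_z,\Delta_z$ likewise.

**Lemma 3.** *If $t$ is uniformly random in $[\frac14,\frac12]$, the mean of $\Delta_x$ is bounded independently of the triangle.*

*Proof.* Suppose $\Delta_x=j\ge1$. Then some $v$ with $\|v\|=s_x-j$ lies in exactly one of the two cylinders. It belongs to $I(x,y)\cup I(x,z)$, so there are at most $2\nu$ candidates for $v$. Each has $(y|z)_v\ge(y|z)_x-\|v\|\ge j$, and therefore

$$|\rho_v(x,y)-\rho_v(x,z)|\le\rho_v(y,z)\le\alpha^j.$$

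For $v$ to lie in exactly one cylinder, $t$ must lie between $\rho_v(x,y)$ and $\rho_v(x,z)$. This has probability at most $4\alpha^j$. So the mean of $\Delta_x$ is at most $8\nu\sum_{j\ge1}j\alpha^j$. ∎

## 3. Slices

Put $R=30\delta$ and $D=5R$. A *chain of length $m$* is a sequence $(\sigma_0,\dots,\sigma_m)$ of nonempty subsets of $G$ such that $\sigma_0$ and $\sigma_m$ are singletons and each $\sigma_{i-1}\cup\sigma_i$ has diameter at most $D$.

Fix $t$; no constant below depends on it. Let $C=C_t(x,y)$. By Lemma 2, if $u,v\in C$ and $d(u,v)>R$, then $\|u\|$ and $\|v\|$ differ by more than $10\delta$. Define the *height* of $u\in C$ by

$$h(u)=\sum_{v\in C}\chi(u,v),\qquad 
\chi(u,v)=\begin{cases}2&\text{if }d(u,v)>R\text{ and }\|v\|<\|u\|,\\1&\text{if }d(u,v)\le R,\\0&\text{if }d(u,v)>R\text{ and }\|v\|>\|u\|.\end{cases}$$

The *slices* $\sigma_1,\dots,\sigma_{m-1}$ are the nonempty level sets of $h$, in order of increasing height. Add $\sigma_0=\{x\}$ and $\sigma_m=\{y\}$, and call the resulting sequence $\sigma(x,y)$. Clearly $\sigma(gx,gy)=g\sigma(x,y)$.

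**Lemma 4.** *The sequence $\sigma(x,y)$ is a chain, and $\sigma(y,x)$ is its reverse. For $u\in\sigma_i$ and $u'\in\sigma_j$,*

$$\|u'\|>\|u\|+2R\ \Longrightarrow\ j>i.\tag{5}$$

*Proof.* By (3), if $\|u\|$ and $\|v\|$ differ by more than $8\delta$, then $d(y,u)$ and $d(y,v)$ compare in the opposite way. So exchanging $x$ and $y$ replaces $\chi$ by $2-\chi$, which reverses the slices.

Suppose $\|u'\|>\|u\|+2R$, and let $v\in C$. If $\|v\|>\|u\|+R$ then $\chi(u,v)=0$, and otherwise $\chi(u',v)=2$. So $\chi(u,v)\le\chi(u',v)$, with strict inequality at $v=u$. Hence $h(u)<h(u')$. Also $j\ne0$, and $i\ne m$ by (3). This proves (5).

Finally let $u,u'\in\sigma_{i-1}\cup\sigma_i$. If $\|u'\|>\|u\|+4R+1$, a geodesic from $x$ to $y$ has a vertex $v$ with $\|v\|=\|u\|+2R+1$. By (5), the index of its slice lies strictly between $i-1$ and $i$, which is impossible. So Lemma 2 gives $d(u,u')\le4R+1+20\delta\le D$. ∎

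**Lemma 5.** *For each triangle $x,y,z$ there are integers $k_x,k_y,k_z\ge0$ with the following properties, and likewise at the other vertices and sides.*

- *The chains $\sigma(x,y)$ and $\sigma(x,z)$ share their first $k_x+1$ terms.*
- *The length $m$ of $\sigma(x,y)$ satisfies $0<m-k_x-k_y=O(1+\Delta_x+\Delta_y)$.*

*Proof.* Call $u$ *near $x$* if $d(x,u)<s_x-\Delta_x-3R$, and similarly for $y$ and $z$.

On the set $\Omega=\{v:\|v\|<s_x-\Delta_x-R\}$, the cylinders $C_t(x,y)$ and $C_t(x,z)$ agree. So do their heights, since only points $v'$ with $\|v'\|\le\|v\|+R$ contribute to $h(v)$. Let $u$ be a point of these cylinders that is near $x$. By (5), in either cylinder all points of height at most $h(u)$ lie in $\Omega$. So the two chains agree up to and including the slice of $u$. Let $k_x$ be the largest index of a slice containing a point near $x$, or $0$ if there is none. This number is the same for both chains.

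Since $(y|z)_x+(x|z)_y=\|y\|$, we have $\|y\|-1\le s_x+s_y\le\|y\|$. If $u$ is near $x$ and $u'$ is near $y$, then

$$\|u'\|>\|y\|-s_y\ge s_x>\|u\|+2R.$$

So (5) gives $k_x<m-k_y$; this is trivial if $k_x$ or $k_y$ is $0$. The slices $\sigma_i$ with $k_x<i<m-k_y$ consist of points near neither $x$ nor $y$. By (3), such points satisfy

$$s_x-\Delta_x-3R\le\|v\|\le s_x+\Delta_y+4R.$$

By Lemma 2 there are at most $\nu(\Delta_x+\Delta_y+7R+1)$ of them. ∎

**Lemma 6.** *For every $\lambda$ there is $K$ with the following property. Let $w$ be a $\lambda$-quasigeodesic representing $g$, and let $\sigma(1,g)=(\sigma_0,\dots,\sigma_m)$. Then $w=w_1\cdots w_m$, where $|w_i|\le K$ and each $w_1\cdots w_i$ is within $K$ of every point of $\sigma_i$.*

*Proof.* Let $\ell_i$ be the least value of $\|\cdot\|$ on $\sigma_i\cup\dots\cup\sigma_m$. Then $0=\ell_0\le\dots\le\ell_m=\|g\|$. By (5), every $v\in\sigma_i$ has $\ell_i\le\|v\|\le\ell_i+2R$.

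For $i<m$, let $w_1\cdots w_i$ be the shortest prefix of $w$ at distance $\ell_i$ from $1$, and let $w_m$ be the rest of $w$. Fix a geodesic from $1$ to $g$. Its vertex at distance $\ell_i$ from $1$ is boundedly close to $w_1\cdots w_i$ by the Morse lemma, and to every point of $\sigma_i$ by Lemma 2. Consecutive prefixes are therefore boundedly close. Since $w$ is a quasigeodesic, the lengths $|w_i|$ are bounded. ∎

## 4. From chains to words

If $G$ has torsion, a slice may have a nontrivial stabiliser, and then no point of it can be chosen equivariantly. We therefore follow all of its points at once.

Put $N=|B_D|!$ and $\Lambda=(B_D)^N$, and fix a linear order on $B_D$. To sort a list *stably* is to sort it while keeping equal entries in their original order. For $a=(a_1,\dots,a_N)\in\Lambda$ and $p\in\{1,\dots,N\}$, let $p\cdot a$ be the position to which stable sorting moves the $p$-th entry of $a$. This extends to a right action of $\Lambda^*$ on $\{1,\dots,N\}$. Define $\pi:\Lambda^*\to G$ by

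$$\pi(\varepsilon)=1,\qquad\pi(Ua)=\pi(U)\,a_{p}\quad\text{where }p=1\cdot U.$$

**Lemma 7.** *One can assign to each chain $\sigma=(\sigma_0,\dots,\sigma_m)$ a code $\kappa(\sigma)\in\Lambda^m$ with the following properties.*

- (a) *$\kappa(g\sigma)=\kappa(\sigma)$ for all $g\in G$.*
- (b) *If $\sigma_0=\{x\}$ and $U$ is the prefix of $\kappa(\sigma)$ of length $i$, then $x\pi(U)\in\sigma_i$.*
- (c) *If two chains share their first $k+1$ terms, their codes share their first $k$ letters.*
- (d) *If two chains share their last $k+1$ terms, the last $k$ letters of their codes differ in fewer than $N$ places.*

*Proof.* For a nonempty $E\subseteq G$ of diameter at most $D$, the set $\hat E=E\times\{1,\dots,N/|E|\}$ has exactly $N$ elements. Let $G$ act by left multiplication on the first coordinate.

Consider a pair $(E,F)$ of such sets with $\operatorname{diam}(E\cup F)\le D$. Its stabiliser $H$ acts freely on $\hat E$ and on $\hat F$, so there is an $H$-equivariant bijection $\beta_{E,F}:\hat E\to\hat F$. Choose one for a single pair in each $G$-orbit, and translate it. Then $\beta_{gE,gF}\circ g=g\circ\beta_{E,F}$ for all $g$.

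Along a chain, these bijections give $N$ *strands* $(\omega_0,\dots,\omega_m)$, where $\omega_0\in\hat\sigma_0$ and $\omega_i=\beta_{\sigma_{i-1},\sigma_i}(\omega_{i-1})$. If $x_i$ is the first coordinate of $\omega_i$, the *$i$-th step* of the strand is $x_{i-1}^{-1}x_i\in B_D$.

List the strands in the order of their starting points $(x,1),\dots,(x,N)$. Then, for $i=1,\dots,m$:

1. Write down the $i$-th steps of the strands in the current order. This is the $i$-th letter of $\kappa(\sigma)$.
2. Sort the list stably by these steps.

Properties (a) and (c) are immediate. Property (b) holds because $\pi$ multiplies the steps of the strand that starts in position $1$.

For (d), note that on their common part the two chains have the same $N$ strands, possibly listed in different orders at its start. After $j$ steps of the common part, call two strands *tied* if they have made the same $j$ steps. By stability, both lists are now sorted lexicographically by these $j$ steps, most recent first. So each class of tied strands occupies the same positions in both lists. The next letters of the two codes are therefore equal, unless the next step splits a class. A partition of $N$ strands can be properly refined at most $N-1$ times. ∎

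Now let $A=\Lambda\times\Lambda$, with involution $\overline{(a,b)}=(b,a)$. A word over $A$ has a top track and a bottom track, both in $\Lambda^*$. For $U\in A^*$, the expressions $\pi(U)$ and $p\cdot U$ refer to the top track. Write $U\approx V$ if $U$ and $V$ have the same top track and differ in fewer than $N$ places.

For $g\in G$, let $\theta_t(g)\in A^*$ have top track $\kappa(\sigma(1,g))$, and bottom track $\kappa(\sigma(g,1))$ written backwards. By Lemma 4 and Lemma 7(a),

$$\theta_t(g^{-1})=\overline{\theta_t(g)}.$$

**Proposition 8.** *There is an integer $\mu$ with the following property. Given at most $n$ triples $(g_1,g_2,g_3)$ with $g_1g_2g_3=1$, there is a single $t$ such that every triple has factorisations*

$$\theta_t(g_i)=U_i\,Z_i\,\overline{V_{i+1}},\qquad U_i\approx V_i\qquad(i\in\mathbb Z/3),$$

*and the words $Z_i$, over all triples, have total length at most $\mu n$.*

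*Proof.* Each triple gives a triangle $x_1=1$, $x_2=g_1$, $x_3=g_1g_2$, with $g_i=x_i^{-1}x_{i+1}$. By Lemma 3, the sum of the defects of all these triangles has mean $O(n)$. Choose $t$ for which the sum is at most its mean.

Let $k_i=k_{x_i}$ be given by Lemma 5. Let $U_i$ and $V_i$ be the prefixes of length $k_i$ of $\theta_t(g_i)$ and $\theta_t(g_{i-1}^{-1})$. The two chains $\sigma(x_i,x_{i\pm1})$ share their first $k_i+1$ terms, and their reverses share their last $k_i+1$ terms. So $U_i\approx V_i$ by Lemma 7(a), (c) and (d).

The word $\overline{V_{i+1}}$ is the suffix of $\theta_t(g_i)$ of length $k_{i+1}$. By Lemma 5 it does not overlap $U_i$, and the word $Z_i$ between them has length $O(1+\Delta_{x_i}+\Delta_{x_{i+1}})$. ∎

Only the existence of $t$ and $\theta_t$ matters. The algorithm never computes them.

## 5. One transducer

A *transducer* is a nondeterministic finite automaton in which each edge reads one letter and writes a word. A path $\gamma$ reads $\mathrm{in}(\gamma)$ and writes $\mathrm{out}(\gamma)$.

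Choose $\lambda\ge1$ that works for $\mathcal T$ and for all languages in $\mathcal L$, and take $K$ from Lemma 6. The transducer $\mathcal M$ has states $(p,\xi,q,\eta)$, where $p,q\in\{1,\dots,N\}$ and $\xi,\eta\in B_K$. For $(a,b)\in A$ and $w\in S^*$ with $|w|\le K$, it has an edge from $(p,\xi,q,\eta)$ to $(p',\xi',q',\eta')$, reading $(a,b)$ and writing $w$, whenever

$$p'=p\cdot a,\qquad\xi w=a_p\,\xi',\qquad q=q'\cdot b,\qquad\eta'w^{-1}=b_{q'}\,\eta.\tag{6}$$

The initial states are those with $\xi=\eta=1$ and $p=1$. The final states are those with $\xi=\eta=1$ and $q=1$. Thus $\mathcal M$ decodes the top track forwards and the bottom track backwards, and records how its output differs from each.

For a path $\gamma$ from $(p,\xi,q,\eta)$ to $(p',\xi',q',\eta')$, put

$$c(\gamma)=\xi\,\mathrm{out}(\gamma)\,(\eta')^{-1}\in G.$$

**Lemma 9.**

- (a) *If an accepting path reads $W$ and writes $w$, then $\pi(W)=w$ and $\pi(\overline W)=w^{-1}$ in $G$.*
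- (b) *If this path is $\gamma'\gamma\gamma''$, where $\gamma'$ reads $U$ and $\gamma''$ reads $\overline V$, then $\pi(W)=\pi(U)\,c(\gamma)\,\pi(V)^{-1}$.*
- (c) *For every $t$ and every $\lambda$-quasigeodesic $w$ representing $g$, some accepting path reads $\theta_t(g)$ and writes $w$.*

*Proof.* Cut an accepting path at a state $(p,\xi,q,\eta)$. This splits its input as $U\overline V$ and its output as $uv$. Then

$$p=1\cdot U,\qquad u=\pi(U)\xi,\qquad q=1\cdot V,\qquad v^{-1}=\pi(V)\eta.\tag{7}$$

The first two identities follow from (6) by induction from the start of the path, and the last two by induction from its end. Cutting at the two ends of the path gives (a). Cutting at the two ends of $\gamma$ gives (b).

For (c), write $w=w_1\cdots w_m$ as in Lemma 6. For $0\le i\le m$, split $\theta_t(g)=U\overline V$ with $|U|=i$, and split $w=uv$ with $u=w_1\cdots w_i$. Define the $i$-th state by (7), so that

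$$\xi=\pi(U)^{-1}u,\qquad\eta=(g\pi(V))^{-1}u.$$

By Lemma 7(b), both $\pi(U)$ and $g\pi(V)$ lie in $\sigma_i$. Hence $\xi,\eta\in B_K$, and $\xi=\eta=1$ when $i$ is $0$ or $m$. Consecutive states satisfy (6) by the definition of $\pi$. ∎

## 6. The reduction to word equations

We first put $\Phi$ in triangular form.

- Replace each constant $s\in S$ by a variable with constraint $\{s\}$.
- Replace $\phi\ne1$ by $\phi Y^{-1}=1$ for a new variable $Y$. Its constraint is $\mathcal T$ with the finitely many words representing $1$ removed.
- Split long equations using new variables, and pad short ones using a variable with constraint $\{\varepsilon\}$.
- Give each unconstrained variable the constraint $\mathcal T$.

The solutions of the new system project onto those of the old one. Its constraints come from a fixed finite family of languages of $\lambda$-quasigeodesics. After multiplying $n$ by a constant, we may therefore assume that $\Phi$ has size at most $n$ and that every equation is $Y_1Y_2Y_3=1$, where each $Y_i$ is a variable or its inverse.

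A *template* chooses, for each equation and each $i\in\mathbb Z/3$,

- a path $\gamma_i$ in $\mathcal M$, and
- a list of $k<N$ pairs $(e_1,e_1'),\dots,(e_k,e_k')$ of letters of $A$, where $e_j$ and $e_j'$ have the same top entry.

We require that $c(\gamma_1)c(\gamma_2)c(\gamma_3)=1$ for each equation, and that all the paths together have length at most $\mu n$. A template takes $O(n)$ bits. Using Dehn's algorithm, we can list all templates in linear space.

Each template defines a word system. It has a variable $W_X$ for every variable $X$ of $\Phi$, and we write $W_{X^{-1}}=\overline{W_X}$. For every $X$ we impose:

**(W1)** $W_X$ is read by an accepting path of $\mathcal M$ that writes a word of $L_X$.

For each equation $Y_1Y_2Y_3=1$ and each $i$, we take new variables $U_i,V_i,P_0,\dots,P_k$ and impose:

**(W2)** $W_{Y_i}=U_i\,\mathrm{in}(\gamma_i)\,\overline{V_{i+1}}$.

**(W3)** $U_i$ is read by a path from an initial state to the start of $\gamma_i$, and $\overline{V_{i+1}}$ is read by a path from the end of $\gamma_i$ to a final state.

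**(W4)** $U_i=P_0e_1P_1\cdots e_kP_k$ and $V_i=P_0e_1'P_1\cdots e_k'P_k$.

Conditions (W1) and (W3) are regular constraints from a fixed finite family. So this is a word system of length $O(n)$.

**Proposition 10.**

- (a) *If the words $W_X$ are part of a solution of the word system of a template, then $X\mapsto\pi(W_X)$ solves $\Phi$.*
- (b) *If $X\mapsto g_X$ solves $\Phi$, then for some $t$ the words $W_X=\theta_t(g_X)$ are part of a solution of the word system of some template.*

*Proof.* (a) By (W1) and Lemma 9(a), the element $\pi(W_X)$ satisfies the constraint on $X$, and $\pi(W_{X^{-1}})=\pi(W_X)^{-1}$. By (W4), $\pi(U_i)=\pi(V_i)$. So (W2), (W3) and Lemma 9(b) give

$$\pi(W_{Y_i})=\pi(U_i)\,c(\gamma_i)\,\pi(U_{i+1})^{-1}.$$

The product over $i=1,2,3$ is conjugate to $c(\gamma_1)c(\gamma_2)c(\gamma_3)=1$.

(b) Apply Proposition 8 to the triples given by the equations. Lemma 9(c) gives (W1). It also gives an accepting path that reads $W_{Y_i}=U_iZ_i\overline{V_{i+1}}$. Let $\gamma_i$ be the part of this path that reads $Z_i$. Let the pairs $(e_j,e_j')$ be the letters at the places where $U_i$ and $V_i$ differ. Then (W2)–(W4) hold, and the paths have total length at most $\mu n$. The displayed formula holds again. This time the product of its left sides is $1$, so $c(\gamma_1)c(\gamma_2)c(\gamma_3)=1$. ∎

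## 7. Two facts about grammars

Call a grammar *small* if it has $O(n)$ letters and can be printed in NSPACE$(n\log n)$. Call a transducer *single-valued* if it has at most one output for each input.

**Lemma 11.** *Let $\tau$ be a fixed transducer, and let $L$ have a small EDT0L grammar. Then $\tau(L)$ has a small ET0L grammar. If $\tau$ is single-valued, then $\tau(L)$ has a small EDT0L grammar.*

*Proof.* We may assume that all rules have right sides of length at most $2$. Indeed, add a primed copy of the alphabet, and replace each table $\psi$ by the following path of tables. For each letter $c$, with $\psi(c)=c_1\cdots c_k$, apply in turn $c\to c_1'c,\ \dots,\ c\to c_k'c$, fixing all other letters. At the end, erase the unprimed letters and remove the primes.

The new alphabet consists of a new seed, a dead letter $\bot$, the output letters of $\tau$ as terminals, and all triples $[p,c,q]$, where $c$ is an old letter and $p,q$ are states of $\tau$. Replace each rule $c\to c_1\cdots c_k$ by all the rules

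$$[p_0,c,p_k]\to[p_0,c_1,p_1][p_1,c_2,p_2]\cdots[p_{k-1},c_k,p_k].$$

For $k=0$ this means $[p,c,p]\to\varepsilon$. Before the initial states of the control automaton, add a table sending the new seed to any $[p,c_0,q]$ with $p$ initial and $q$ final. After its final states, add a table with a rule $[p,c,q]\to w$ for each edge of $\tau$ from $p$ to $q$ that reads $c$ and writes $w$. In every table, any letter without a rule is sent to $\bot$.

A derivation that avoids $\bot$ produces a word of $L$ decorated with an accepting path of $\tau$, and then the output of that path. Every such path arises. So this small ET0L grammar generates $\tau(L)$.

Now suppose $\tau$ is single-valued. Replace each edge of the control automaton by parallel edges, one for each way of choosing a single rule per letter from its table. A choice takes $O(n)$ bits, so the result is a small EDT0L grammar. It generates a subset of $\tau(L)$.

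Conversely, let $W=\psi_s\cdots\psi_1(c_0)\in L$ be accepted by $\tau$, where $\psi_1,\dots,\psi_s$ label an accepting path of the old control automaton. Call $[p,c,q]$ *viable at time $i$* if $\psi_s\cdots\psi_{i+1}(c)$ is read by a path from $p$ to $q$. The seed can be sent to a triple viable at time $0$. Each triple viable at time $i<s$ has a rule whose right side consists of triples viable at time $i+1$. Each triple viable at time $s$ has a rule with terminal right side. Choose one such rule for each viable triple at each time. This derives an output of $\tau$ on $W$, and there is only one. ∎

**Lemma 12.** *One can decide in* NSPACE$(n\log n)$ *whether the language of a small EDT0L grammar is empty, finite or infinite.*

*Proof.* At each stage of a derivation, we record the set $E$ of letters present and the set $F\subseteq E$ of those that are not eventually erased. Formally, consider the graph with vertices $(p,E,F)$, where $p$ is a control state and $F\subseteq E\subseteq\Gamma$. A control edge from $p$ to $p'$ with table $\psi$ gives an edge $(p,E,F)\to(p',E',F')$ if

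- $E'$ is the set of letters occurring in the words $\psi(c)$ for $c\in E$, and
- $F$ is the set of $c\in E$ such that $\psi(c)$ contains a letter of $F'$.

Call this edge *growing* if some $\psi(c)$ with $c\in F$ has at least two occurrences of letters of $F'$.

Derivations of terminal words correspond to paths that start with $p$ initial and $E=\{c_0\}$, and end with $p$ final and $F=E\subseteq\Sigma$. Call these paths *successful*. Along such a path, count the occurrences of letters of $F$ in the current word. The count starts at $0$ or $1$ and ends at the length of the derived word. On growing edges it increases strictly, by a factor bounded in terms of the grammar. On other edges it is unchanged.

So the language is nonempty exactly when a successful path exists. It is infinite exactly when some growing edge lies both on a successful path and on a cycle. These are reachability questions in a graph whose vertices take $O(n\log n)$ bits. They and their negations are therefore in NSPACE$(n\log n)$. ∎

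## 8. Proof of Theorem 1

Let $X_1,\dots,X_r$ be the original variables. Let $L$ be the set of values of $W_{X_1}\#\cdots\#W_{X_r}$, over all templates and all solutions of their word systems. Run through the templates and apply Theorem W to each. Use a common alphabet and seed, and tag each control state with its template. This prints a small EDT0L grammar for $L$.

Let $\tau$ be the fixed transducer that copies each $\#$ and runs $\mathcal M$ on each block, while checking with a finite automaton that the block's output lies in $\mathcal T$. Proposition 10(a) and Lemma 9(a) give $\tau(L)\subseteq\mathrm{Sol}_{\mathcal T}(\Phi)$. Proposition 10(b) and Lemma 9(c) give the reverse inclusion. If $\mathcal T$ represents each element once, then $\tau$ is single-valued by Lemma 9(a). So Lemma 11 proves part 1.

For part 2, apply Lemma 12 to the grammar obtained when $\mathcal T$ is the shortlex language. Its words correspond bijectively to the solutions of $\Phi$. ∎

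## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999, Chapters III.H and III.Γ.

[CDE] L. Ciobanu, V. Diekert and M. Elder, Solution sets for equations over free groups are EDT0L languages, *ICALP 2015*, LNCS 9135, 134–145. Theorem numbering follows the full version, arXiv:1502.03426. See also *Internat. J. Algebra Comput.* 26 (2016), 843–886.

[CE] L. Ciobanu and M. Elder, The complexity of solution sets to equations in hyperbolic groups, *Israel J. Math.* 245 (2021), 869–920; arXiv:2001.09591.

[CL] L. Ciobanu and A. Levine, Languages, groups and equations, arXiv:2303.07825.

[D] R. Durbin, Efficient haplotype matching and storage using the positional Burrows–Wheeler transform (PBWT), *Bioinformatics* 30 (2014), 1266–1272.

[DE] V. Diekert and M. Elder, Solutions to twisted word equations and equations in virtually free groups, *Internat. J. Algebra Comput.* 30 (2020), 731–819.

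[DFNT] V. Diekert, A. E. Frid, S. Natterer and A. Thumm, Twisted equations and palindrome length, arXiv:2610.14536.

[DG] F. Dahmani and V. Guirardel, Foliations for solving equations in groups: free, virtually free, and hyperbolic groups, *J. Topol.* 3 (2010), 343–404.

[DJK] V. Diekert, A. Jeż and M. Kufleitner, Solutions of word equations over partially commutative structures, *ICALP 2016*, LIPIcs 55, 127:1–127:14. Full version, with A. Thumm: arXiv:1603.02966.

[E] D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson and W. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.

[ERS] J. Engelfriet, G. Rozenberg and G. Slutzki, Tree transducers, L systems, and two-way machines, *J. Comput. System Sci.* 20 (1980), 150–202.

[F] A. H. Frink, Distance functions and the metrization problem, *Bull. Amer. Math. Soc.* 43 (1937), 133–142.

[J] A. Jeż, Recompression: a simple and powerful technique for word equations, *J. ACM* 63 (2016), Article 4.

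[M] I. Mineyev, Straightening and bounded cohomology of hyperbolic groups, *Geom. Funct. Anal.* 11 (2001), 807–839.

[O] OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint, September 2026, github.com/openai/math.

[PSZ] H. Petyt, D. Spriano and A. Zalloum, Stable cylinders and fine structures for hyperbolic groups and curve graphs, arXiv:2501.13600.

[RS] E. Rips and Z. Sela, Canonical representatives and equations in hyperbolic groups, *Invent. Math.* 120 (1995), 489–512.

[S] J.-P. Serre, *Trees*, Springer, 1980, §II.2.6.
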